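# Quasipotentials with finitely many auxiliary fields: a classification in one dimension and two new solvable reaction-diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known non-local quasipotentials of open diffusive systems involve an auxiliary field that solves a differential equation driven by the density profile. Garrido proposed to find such formulas by trying one functional form after another. We consider one-dimensional systems with reservoirs and with arbitrary diffusivity, mobility, uniform field and reaction term. We give necessary and sufficient conditions for the Hamilton-Jacobi equation to have a solution built from finitely many auxiliary fields, of any order. When they hold, one field suffices and we write the solution. Without reactions only the two known classes remain. With reactions there are new ones, and we obtain the non-local quasipotentials of the open exclusion process with pair creation and annihilation and of a zero-range process with pair creation in any dimension. In both cases we prove, from the microscopic dynamics, that the formula is the large deviation rate function of the stationary state.

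## I. Introduction

At equilibrium, the probability of a macroscopic fluctuation is fixed by a free energy, which can be computed from the Gibbs measure. In a stationary state that carries currents, the same role belongs to the quasipotential $V$, defined by $P[\rho]\simeq\exp(-L^dV[\rho])$ for a system of linear size $L$. Macroscopic Fluctuation Theory (MFT) characterizes $V$ as a solution of a Hamilton-Jacobi equation in function space [1]. That equation has been solved in very few cases.

The reference example is due to Derrida, Lebowitz and Speer [2]. For the symmetric exclusion process between reservoirs of densities $\rho_0$ and $\rho_1$, they found

$$
V[\rho]=\int_0^1\Big[\rho\log\frac{\rho}{F}+(1-\rho)\log\frac{1-\rho}{1-F}+\log\frac{F'}{\rho_1-\rho_0}\Big]dx,\qquad \rho=F+F(1-F)\frac{F''}{F'^2},\tag{1}
$$

with $F(0)=\rho_0$ and $F(1)=\rho_1$. All the non-locality is carried by the auxiliary field $F$. Bertini et al. recovered (1) from the Hamilton-Jacobi equation [3]. Similar formulas followed for weakly asymmetric exclusion [4] and for a model of heat conduction [5].

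Garrido [6] interpreted $F$ as the result of a canonical transformation and derived compatibility conditions that test a trial form for it. He obtained four diffusive families and two reaction-diffusion examples, both of the latter local. He left open which trial forms can succeed, and whether the construction extends to higher dimension. Saha and Sadhu [7] later collected the solvable diffusive systems into two classes. Outside them, only perturbative expansions are available [7,8].

Less is known when particles are created and destroyed in the bulk. Special rates give a local quasipotential [9]. Generic rates give a non-local one, known as an expansion [10] or through a variational problem over trajectories [11]. Landim and Shi [12] recently found an explicit non-local formula when the reaction acts slowly at a single site. There the non-local term depends only on the total mass. We know of no explicit non-local quasipotential for an interacting lattice gas that reacts throughout the bulk.

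This paper has three results. Theorem 1 determines all one-dimensional models that are solvable with finitely many auxiliary fields. Theorem 2 extends (1) to the exclusion process with pair creation and annihilation. Crampé et al. [13] gave the matrix product state and correlation functions of this model, but not its quasipotential. Theorem 3 gives the stationary measure and the quasipotential of a nonlinear, irreversible reaction-diffusion process in every dimension.

Section II defines the models. Section III derives the solvability conditions and the general solution. Sections IV and V apply them to diffusive and to reaction-diffusion systems. The appendices contain the microscopic proofs.

## II. The quasipotential and the models studied

The density $\rho(x)$, $x\in[0,1]$, takes values in an open interval $I$. The diffusivity $D$ and the mobility $\chi$ are smooth and positive on $I$, and $E$ is a constant field. The MFT Hamiltonian is [1,14]

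$$
H[\rho,\pi]=\int_0^1\Big[\pi'\Big(-D(\rho)\rho'+E\chi(\rho)+\tfrac12\chi(\rho)\pi'\Big)+R(\rho,\pi)\Big]dx.\tag{2}
$$

The reaction term $R$ is smooth, with $R(\rho,0)=0$ and $R_{\pi\pi}(\rho,0)\ge0$. It may describe Gaussian or Poissonian noise. The Hamilton-Jacobi equation is $H[\rho,\delta V/\delta\rho]=0$, where $\rho(j)=\rho_j$ and $\pi=\delta V/\delta\rho$ vanishes at $x=j$, for $j=0,1$.

Primes denote derivatives in $x$, and subscripts denote partial derivatives. We define $K$, $\mu$, $f$ and $A$ by

$$
K_\rho=D,\qquad \mu_\rho=2D/\chi,\qquad f_\rho=\mu,\qquad A=R_\pi(\cdot,0).
$$

A function of a density $F$ is also regarded as a function of $z=K(F)$, and a dot denotes $d/dz$. A stationary profile $\rho^*$ corresponds to a solution $z^*=K(\rho^*)$ of

$$
z''+W(z,z')=0,\qquad W(z,p)=A-E\dot\chi\,p.\tag{3}
$$

We study two lattice models in detail.

* **Exclusion with pairs** [13]. The sites $1,\dots,L-1$ have occupations $\eta_i\in\{0,1\}$. On each bond the occupations are exchanged at rate $L^2$, and the moves $00\to11$ and $11\to00$ occur at rate $\kappa^2/4$. Sites $1$ and $L-1$ are resampled at rate $L^2$ from Bernoulli laws with means $\rho_0,\rho_1\in(0,1)$.

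* **Zero range with pairs.** The sites are $\{1,\dots,L-1\}^d$ and $\eta_x\in\mathbb N$. Let $g(0)=0$ and $g(n)>0$ for $n\ge1$. A particle jumps from $x$ to each neighbor at rate $L^2g(\eta_x)$, and is lost if it leaves the cube. Each outside neighbor $y$ injects particles at rate $L^2z_\partial(y/L)$, where $z_\partial$ is smooth and positive. Particles are removed at rate $\lambda_-g(\eta_x)$. Creation events occur at rate $\lambda_+$ per site. Each produces two particles with probability $c(\eta_x)/\lambda_+$, and one otherwise. Here $\lambda_\pm,N>0$ and
$$c(n)=N\,\frac{n+1}{g(n+1)}\le\lambda_+ .$$
Pair creation has no reverse move, so the process is irreversible even with a uniform reservoir.

## III. Solving the Hamilton-Jacobi equation with auxiliary fields

### III.1. Solutions of finite type

Fix the reservoirs and a stationary profile $\rho^*$. We consider functionals whose derivative has the form

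$$
\frac{\delta V}{\delta\rho(x)}=a(x,\rho(x),Y(x)),\qquad Y'=b(x,\rho,Y),\qquad c(Y(0),Y(1))=0.\tag{4}
$$

Here $Y$ and $c$ take values in $\mathbb R^n$, for any $n\ge0$. The maps $a,b,c$ are smooth and may depend on the reservoirs. They are defined for $\rho\in I$ and for $Y$ near a solution $Y^*$ that corresponds to $\rho^*$. We require the boundary value problem to be *regular*: its linearization in $Y$ at $(\rho^*,Y^*)$ has only the zero solution.

Let $I_0$ be any open interval with compact closure in $I$ that contains the range of $\rho^*$. A measurable profile is *admissible* if it takes values in $I_0$ and is close enough to $\rho^*$ in $L^1$. By the implicit function theorem, (4) then has a unique solution near $Y^*$, and $\rho\mapsto Y$ is Lipschitz from $L^1$ to $L^\infty$. A *test profile* is a smooth admissible profile with $\rho(j)=\rho_j$.

We call $V$ a **solution of finite type** if three conditions hold:

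* it satisfies the Hamilton-Jacobi equation and its boundary conditions on all test profiles;
* $\delta V/\delta\rho=0$ at $\rho^*$;
* $a_\rho$ does not vanish identically along $\rho^*$, which discards the trivial solution $V=0$.

This class contains (1) and the local quasipotentials. It also contains the regular trial forms of Ref. [6], of every order, in which the profile enters undifferentiated.

### III.2. A convenient form of the Hamiltonian

As in Refs. [3,7], write $\pi=\mu(\rho)-\phi$, with $\phi=\mu(F)$, $v=\phi'$ and $z=K(F)$. Then $-D\rho'+\frac12\chi\pi'=-\frac12\chi(\rho)v$ and $z'=\frac12\chi(F)v$. Since $F=\rho$ at both ends, an integration by parts gives $H=\int_0^1h\,dx$ with

$$
h=\big(K(\rho)-K(F)\big)\phi''+\tfrac12\big(\chi(\rho)-\chi(F)\big)v(v-2E)+R(\rho,\mu(\rho)-\phi).\tag{5}
$$

We can factor $h=(\rho-F)\gamma$ with $\gamma$ smooth. At $\rho=F$,

$$
\gamma=D\phi''+\tfrac12\chi_\rho\,v(v-2E)+\mu_\rho A=\mu_\rho\big(z''+W(z,z')\big).\tag{6}
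$$

### III.3. Necessary conditions

Let $V$ be a solution of finite type. We use one observation repeatedly. By changing a test profile very close to a point $x$, we can give $\rho(x)\in I_0$ and $\rho'(x)$ any values while changing $Y$ as little as we like. So an identity among $x,\rho(x),\rho'(x),Y(x)$ that holds for all test profiles remains true when $\rho(x)$ and $\rho'(x)$ are replaced by arbitrary values.

**Step 1: the local part.** The integrand of (2) is a quadratic polynomial in $\rho'$ with leading coefficient $\frac12\chi a_\rho(a_\rho-\mu_\rho)$. Add $\epsilon^2\psi(x)\sin(x/\epsilon^3)$ to a test profile, with $\psi$ smooth and compactly supported in $(0,1)$. As $\epsilon\to0$,

$$
0=\epsilon^2H\longrightarrow\tfrac14\int_0^1\chi\,a_\rho(a_\rho-\mu_\rho)\,\psi^2dx .
$$

Thus $a_\rho/\mu_\rho\in\{0,1\}$. Test profiles form a convex set, so $a_\rho=\mu_\rho$ on all of them by continuity. By the observation above, $\phi=\mu(\rho)-\pi$ is a function $\Phi(x,Y(x))$ that does not involve $\rho(x)$.

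**Step 2: $\phi''$ is affine in $\rho$.** Let $G(x,y)$ be the Green matrix of the linearized problem for $Y$ at a test profile. It is smooth on each of the closed triangles $x\ge y$ and $x\le y$, and it jumps by the identity on the diagonal. Put

$$
M(x,y)=\frac{\delta\phi(x)}{\delta\rho(y)}=\Phi_Y(x)\,G(x,y)\,b_\rho(y).
$$

The Hessian of $V$ is $\mu_\rho\delta(x-y)-M$, so $M$ is symmetric. Its jump $\Phi_Yb_\rho$ must therefore vanish. It follows that $\phi'=\Psi(x,Y)$ does not involve $\rho(x)$ either, and that $\phi''=w(x,\rho,Y)$ with $w=\Psi_x+\Psi_Yb$.

Off the diagonal, $\partial_xM=\Psi_YGb_\rho$ and $\partial_x^2M=w_YGb_\rho$. Their jumps are $\beta:=w_\rho$ and $w_Yb_\rho$.

Let $M_+$ be the restriction of $M$ to $x\ge y$. By symmetry, the same two jumps equal $(\partial_1-\partial_2)M_+(x,x)$ and $(\partial_1^2-\partial_2^2)M_+(x,x)$. The second expression is the total $x$-derivative of the first. Hence

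$$
\text{jump of }\partial_x^2M=\beta'=w_Yb_\rho .\tag{7}
$$

Now $\beta'$ contains the term $w_{\rho\rho}\rho'$, while $w_Yb_\rho$ does not contain $\rho'$. Therefore $w_{\rho\rho}=0$.

**Step 3: the bulk condition.** By Step 2, $h$ and $\gamma$ are smooth functions of $(x,\rho(x),Y(x))$. So $\int h\,dx=0$ extends by continuity to all admissible profiles. On the stationary profile both $\rho-F$ and $\gamma$ vanish, by (3) and (6).

Replace $\rho^*$ by a constant $r$ on $[x,x+\epsilon]$. Outside this interval both factors of $h$ are $O(\epsilon)$, so

$$
0=\epsilon\,h(x,r,Y^*(x))+O(\epsilon^2).
$$

Thus $\gamma(x,r,Y^*(x))=0$ for every $x$ and, since $I_0$ is arbitrary, for every $r\in I$. Explicitly,

$$
\frac{v(v-2E)}2\,\frac{\chi(r)-\chi(F)}{K(r)-K(F)}+\frac{R(r,\mu(r)-\mu(F))}{K(r)-K(F)}=-\phi''-\beta\,(r-F),\tag{8}
$$

where $F,v,\phi'',\beta$ are evaluated on the stationary profile at $x$.

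**Step 4: the boundary condition.** Step 3 gives $\gamma_\rho=0$ on the stationary profile. So the first variation of $\gamma$ there is an integral operator. By (6), its kernel off the diagonal is

$$
B=D\,\partial_x^2M+\chi_\rho(v-E)\,\partial_xM+\gamma_\phi M .
$$

The second variation of $H=0$ reads $\int(\delta\rho-\delta F)\,\delta\gamma\,dx=0$, that is,

$$
B(x,y)+B(y,x)=\int_0^1\frac{M(s,x)B(s,y)+M(s,y)B(s,x)}{\mu_\rho(\rho^*(s))}\,ds .
$$

The reservoir fixes $\phi(0)$, so $M(0,y)=0$. By symmetry $M(x,0)=0$, and hence $B(x,0)=0$ for $x>0$. Setting $y=0$ in the last identity gives $B(0,x)=0$ as well. The jump of $B$ across the diagonal therefore vanishes at the corner $x=y=0$. By (7),

$$
\beta'+\dot\chi\,(v-E)\,\beta=0\qquad\text{at }x=0.\tag{9}
$$

### III.4. The solvable models and their solution

Suppose that every pair of reservoirs has a stationary profile with a solution of finite type. Fix $F=\rho_0$ and vary $\rho_1$. By uniqueness for (3), the slope $p=z^{*\prime}(0)$ takes infinitely many values, and so does $v=2p/\chi$. Each of the two quotients in (8) is then affine in $r$. For all $r,F\in I$ we can write

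$$
\frac{\chi(r)-\chi(F)}{K(r)-K(F)}=\dot\chi(F)+2k(F)(r-F),\qquad k=\tfrac14(\chi_\rho/D)_\rho ,\tag{10}
$$

$$
R(r,\mu(r)-\mu(F))=\frac{2\big(K(r)-K(F)\big)}{\chi(F)}\big[A(F)+q\,N(F)\big],\qquad q=\frac{2(r-F)}{\chi(F)},\tag{11}
$$

where (11) defines the smooth function $N$. Comparing slopes in (8) gives $\chi^2\beta=-4\Gamma(z^*,z^{*\prime})$, with

$$
\Gamma(z,p)=k\,p\,(p-E\chi)+N.\tag{12}
$$

Since $\chi'=\frac12\dot\chi\chi v$, condition (9) becomes $\Gamma'=E\dot\chi\,\Gamma$. By (3), this says that the polynomial

$$
p\,\Gamma_z-W\Gamma_p-E\dot\chi\,\Gamma=\dot k\,p^2(p-E\chi)+(\dot N-2kA)\,p+E(kA\chi-\dot\chi N)\tag{13}
$$

vanishes at $p=z^{*\prime}(0)$. It has infinitely many roots, so all its coefficients vanish. In particular $k$ is constant.

If $k=0$, then $\chi$ is affine in $K$. If $k\ne0$, then $\dot\chi=4k\rho+\text{const}$. Multiplying (10) by $K(r)-K(F)$ and differentiating in $r$ then gives $K(r)-K(F)=(r-F)D(r)$, so $D$ is constant. We have proved the first half of the following result.

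**Theorem 1.** *Suppose that every pair of reservoirs has a stationary profile with a solution of finite type. Then:*

*(i) either $\chi$ is an affine function of $K$, and $k=0$; or $D$ is constant and $\chi$ is a quadratic polynomial with $\chi_{\rho\rho}=4kD\ne0$;*

*(ii) $R$ has the form (11);*

*(iii) $\dot N=2kA$ and $E\,(kA\chi-\dot\chi N)=0$.*

*Conversely, under (i)–(iii) every stationary profile has a solution of finite type, with a single auxiliary field $z=K(F)$:*

$$
z''+W(z,z')+\frac{2(\rho-F)}{\chi(F)}\,\Gamma(z,z')=0,\qquad z(j)=K(\rho_j),\tag{14}
$$

$$
V[\rho]=\int_0^1\big[f(\rho)-f(F)-\mu(F)(\rho-F)+\ell(x,z,z')\big]dx.\tag{15}
$$

*If $\Gamma$ vanishes on the stationary profile, then $z=z^*$ and $\ell=0$. Otherwise, with $p^*=z^{*\prime}(x)$,*

$$
\ell(x,z,p)=\int_{p^*}^{p}\frac{p-s}{\Gamma(z,s)}\,ds+\int_{z^*}^{z}\frac{W(z^*,p^*)-W(y,p^*)}{\Gamma(y,p^*)}\,dy .
$$

*Demonstration of the converse.* Condition (i) implies (10). Inserting (10) and (11) into (5) gives

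$$
h=\frac{2(K(\rho)-z)}{\chi(F)}\,\big[z''+W+q\,\Gamma\big],\qquad q=\frac{2(\rho-F)}{\chi(F)} .\tag{16}
$$

So $H=0$ whenever (14) holds.

Next we check regularity. Let $\zeta$ solve the linearization of (14) in $z$, with $\zeta(0)=\zeta(1)=0$. Take $\rho=\rho^*$ and $z=z^*+\epsilon\zeta$. By (16), $H=O(\epsilon^3)$. On the other hand $\pi=-2\epsilon\zeta/\chi+O(\epsilon^2)$, and (2) and (3) give

$$
H=\tfrac12\int_0^1\big(\chi\pi'^2+R_{\pi\pi}(\rho^*,0)\pi^2\big)dx+O(\epsilon^3).
$$

Hence $\zeta=0$.

It remains to identify the derivative of (15). The polynomial (13) vanishes identically, so $\Gamma'=E\dot\chi\,\Gamma$ on the stationary profile. There $\Gamma$ is either identically zero or never zero. In the first case $z^*$ solves (14) for every $\rho$, and the claim is immediate.

In the second case, the vanishing of (13) is the classical Helmholtz condition $p\,\partial_z(1/\Gamma)=\partial_p(W/\Gamma)$. Together with (3) it gives

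$$
\ell_z-(\ell_p)'=-\int_{p^*}^{z'}s\,\partial_z\frac1{\Gamma(z,s)}\,ds-\frac{W(z,p^*)}{\Gamma(z,p^*)}-\frac{z''}{\Gamma(z,z')}=-\frac{z''+W}{\Gamma}.
$$

The other terms of (15) have $z$-derivative $-q$. Thus (14) is the condition for (15) to be stationary in $z$, and $\delta V/\delta\rho=\mu(\rho)-\mu(F)$. ∎

## IV. One-dimensional diffusive models

When $R=0$, a single pair of reservoirs already decides the question.

**Corollary 1.** *Let $R=0$ and $\rho_0\ne\rho_1$, and suppose that the stationary current is not zero. A solution of finite type exists for this pair if and only if (i) holds.*

*Demonstration.* Sufficiency is Theorem 1 with $A=N=0$.

For necessity, the current is $J=E\chi-p\ne0$. Also $p\neq0$ everywhere, because $z^*$ is a non-constant solution of a first-order autonomous equation. Hence $v(v-2E)\ne0$, and (8) gives (10) for all $F$ between $\rho_0$ and $\rho_1$. Then (9) and (13) give $\dot k(\rho_0)=0$.

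If $k(\rho_0)=0$, then (10) shows that $\chi$ is affine in $K$. Otherwise, write (10) at $F=\rho_j$ as

$$
\chi-\chi(\rho_j)=l_j\,(K-K(\rho_j)),
$$

with $l_j$ affine in $\rho$ and $l_0$ not constant. Subtracting the two identities shows that $l_0\not\equiv l_1$ and that $(l_0-l_1)K$ is affine. So $K$ is a ratio of affine functions.

Differentiating the identity for $j=0$ gives $\dot\chi=l_0+2k(\rho_0)(K-K(\rho_0))/D$. Two more derivatives give $k_\rho=-kD_\rho/(2D)$ at $\rho_0$. Thus $K_{\rho\rho}(\rho_0)=0$. This forces $K$ to be affine, and then $\chi$ is quadratic. ∎

The two alternatives in (i) are the two classes of Ref. [7]. The corollary shows that adding auxiliary fields, or raising their order, will not produce a third.

In particular, there is no solution of finite type for $D=D_0/(\Lambda_0+\rho)^2$ and $\chi=k_0+k_1\rho$ with $k_1\neq0$, when unequal reservoirs sustain a current. Ref. [6] proposes a formula for this family. The compatibility conditions used there are equations in the bulk, and they do not control the boundary terms of $H$. This family satisfies the bulk identity (10) but violates (9).

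## V. Reaction-diffusion models

### V.1. Exclusion processes

Take $D=1$ and $\chi=2\rho(1-\rho)$, so that $k=-1$ and $\mu=\log[\rho/(1-\rho)]$. Reactions of finite range give

$$
R=\sum_jr_j(\rho)(e^{j\pi}-1),
$$

where $r_j\ge0$ is the mean rate of events that change the particle number by $j$. It is a polynomial, divisible by $(1-\rho)^j$ if $j>0$ and by $\rho^{|j|}$ if $j<0$.

Condition (ii) makes $R(\rho,\mu(\rho)-\phi)$ a polynomial of degree at most two in $\rho$. The same must then hold for each coefficient $r_j\,[\rho/(1-\rho)]^j$ of $e^{-j\phi}$. The only possibilities are

$$
r_1=(1-\rho)b_+,\qquad r_{-1}=\rho\,b_-,\qquad r_2=c_+(1-\rho)^2,\qquad r_{-2}=c_-\rho^2,
$$

with $b_\pm\ge0$ affine and $c_\pm$ constant. These rates do satisfy (11), with

$$
A=(1-F)b_+-Fb_-+2c_+(1-F)^2-2c_-F^2,
$$

$$
N=F(1-F)\big[(1-F)\dot b_+-F\dot b_-\big]+(1-2F)\big[c_+(1-F)^2-c_-F^2\big].
$$

The polynomial $\dot N+2A$ equals $b_+(0)+b_+(1)$ at $F=0$ and $-b_-(0)-b_-(1)$ at $F=1$. So (iii) requires $b_\pm=0$. Then $\dot N+2A=2(c_+-c_-)F(1-F)$, which requires $c_+=c_-=:\kappa^2/4$. The last condition in (iii) reduces to $E\kappa=0$.

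**Corollary 2.** *An exclusion process with nonzero reactions of finite range has a solution of finite type for all reservoirs if and only if $E=0$ and its mean rates are those of exclusion with pairs.*

For this model put $u=2F-1$ and $u^*=2\rho^*-1$, so that $u^{*\prime\prime}=\kappa^2u^*$. Equation (14) becomes

$$
u''-\kappa^2u=\frac{2\rho-1-u}{1-u^2}\,\big(u'^2-\kappa^2u^2\big),\qquad u(j)=2\rho_j-1.\tag{17}
$$

It is the stationarity condition in $u$ of

$$
\boxed{V[\rho]=\int_0^1\Big[\rho\log\frac\rho F+(1-\rho)\log\frac{1-\rho}{1-F}+\sigma(u,u')-\sigma(u^*,u^{*\prime})\Big]dx}\tag{18}
$$

where

$$
\sigma(u,p)=\frac{\kappa u+p}{2\kappa u}\log|p+\kappa u|+\frac{\kappa u-p}{2\kappa u}\log|p-\kappa u| .
$$

The singularity at $\kappa u=0$ is removable, with value $1+\log|p|$. If $u(1)=e^{\pm\kappa}u(0)$, then $u=u^*$ and the two $\sigma$ terms are omitted.

Let $\rho_\eta$ equal $\eta_i$ on the cell $|x-i/L|<1/(2L)$, with the convention $\eta_0=\rho_0$ and $\eta_L=\rho_1$.

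**Theorem 2.** *Let $\kappa\ge0$ and $\rho_0,\rho_1\in(0,1)$. For every measurable $\rho:[0,1]\to[0,1]$, Eq. (17) has a unique solution in $W^{2,\infty}$ with $|u|<1$. There are constants $C$ and $c_L$ such that the stationary measure of exclusion with pairs satisfies*

$$
\big|\log P_L(\eta)+L\,V[\rho_\eta]-c_L\big|\le C\sqrt L\qquad\text{for every configuration }\eta.\tag{19}
$$

*Under $P_L$, the profile $\rho_\eta$ satisfies the large deviation principle in the weak topology, with speed $L$ and rate function (18).*

The demonstration is in Appendix I. At $\kappa=0$ we recover (1), with a uniform error bound.

As a check, linearizing (17) shows that the inverse Hessian of $V$ at $\rho^*$ has the long-range part

$$
\Gamma^*\,\frac{\sinh\kappa x\,\sinh\kappa(1-y)}{\kappa\sinh\kappa}\quad(x<y),\qquad \Gamma^*=\kappa^2\big(\rho^*-\tfrac12\big)^2-(\rho^{*\prime})^2 .
$$

Divided by $L$, this is the large-$L$ form of the exact two-point function of Ref. [13]. The constant $\Gamma^*$ can have either sign, whereas it is never positive without reactions.

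### V.2. Zero-range processes in any dimension

Put $g(n)!=g(1)\cdots g(n)$ and $Z(z)=\sum_nz^n/g(n)!$. The fugacity $z=K(\rho)$ is defined by $\rho=z\dot Z/Z$. Then $\chi=2K$, $\mu=\log K$, and

$$
f(\rho)=\sup_{z>0}\,[\rho\log z-\log Z(z)].
$$

The equilibrium average of $c(\eta_x)$ is $N\rho/K(\rho)$. For zero range with pairs this gives

$$
R=(e^\pi-1)\big(\lambda_+-\lambda_-z+N\rho/z\big),\qquad z=K(\rho)e^{-\pi}.
$$

This has the form (11) with $k=0$ and constant $N$, so Theorem 1 applies. Here $\Gamma=N$ does not involve the gradient, and the solution extends to every dimension.

Let $(z_x)$ be the real Gaussian field with $z_y=z_\partial(y/L)$ outside the cube and with density proportional to

$$
\exp\Big\{-\frac1N\Big[\frac{L^2}2\sum_{\langle xy\rangle}(z_x-z_y)^2+\sum_x\Big(\frac{\lambda_-}2z_x^2-\lambda_+z_x\Big)\Big]\Big\}.\tag{20}
$$

The first sum runs over bonds with at least one end in the cube.

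**Theorem 3.** *For every $d\ge1$, the stationary measure of zero range with pairs is*

$$
P_L(\eta)\propto\mathbb E\prod_x\frac{z_x^{\eta_x}}{g(\eta_x)!}.\tag{21}
$$

*The empirical measure $L^{-d}\sum_x\eta_x\delta_{x/L}$ satisfies the large deviation principle in the weak topology, with speed $L^d$ and rate function*

$$
\boxed{V[\rho]=\inf_{z}\int_{[0,1]^d}\Big[f(\rho)-\rho\log z+\frac1N\Big(\frac{|\nabla z|^2}2+\frac{\lambda_-}2z^2-\lambda_+z\Big)\Big]dx-V_{\min}}\tag{22}
$$

*The infimum is over $z\ge0$ in $H^1$ with boundary values $z_\partial$. The constant $V_{\min}$ makes $\min V=0$, and $V=\infty$ on measures without a density.*

The demonstration is in Appendix II. The problem in $z$ is strictly convex, and its Euler-Lagrange equation is

$$
-\Delta z+\lambda_-z=\lambda_++N\rho/z .
$$

We do not assume that the reaction term $A=\lambda_+-\lambda_-K+N\rho/K$ has a single zero.

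For independent particles, $g(n)=n$, formula (21) is the Poisson representation of Gardiner and Chaturvedi [15]. Mixtures of product measures also describe several boundary-driven models that are conservative in the bulk [16]. The new point in (21) is that one Gaussian field works for every $g$.

## VI. Summary of Results and Conclusions

For one-dimensional systems with reservoirs, Theorem 1 replaces the search over trial forms by three explicit conditions and one formula. It shows that the known list of diffusive models is complete within finite type, and it excludes one family proposed in Ref. [6]. It also produces reaction-diffusion models with non-local quasipotentials. For two of them we have proved that the formula governs the microscopic stationary state, in one case in every dimension.

The classification has limits. It does not cover auxiliary equations that contain derivatives of the profile, periodic boundary conditions, or reaction-diffusion models that are solvable only for special reservoirs. Its converse gives a solution of the Hamilton-Jacobi equation near $\rho^*$. We have identified that solution with a rate function only in Theorems 2 and 3.

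## Appendix I: Demonstration of Theorem 2

Constants depend only on $\kappa,\rho_0,\rho_1$, and we may take $L$ large. Here $f(\rho)=\rho\log\rho+(1-\rho)\log(1-\rho)$.

**1. The auxiliary problem.** In the variable $\phi=\mu(F)$, Eq. (17) reads $\phi''=w(\rho,\phi,v)$ with

$$
w=(\rho+F-1)v^2+\frac{\kappa^2}2\sinh\phi\,\big[1+(1-\rho)e^{\phi}+\rho e^{-\phi}\big],\qquad \beta=w_\rho=v^2-\kappa^2\sinh^2\phi .
$$

For $\rho\in[0,1]$ we have $w_\phi\ge0$, as one checks at $\rho=0$ and $\rho=1$. The maximum principle then gives uniqueness and regularity. Since $\phi=0$ solves the differential equation, it also gives $|\phi|\le\max_j|\mu(\rho_j)|$.

It follows that $|\phi''|\le v^2+C$. On an interval where $v$ keeps its sign, $\log(v^2+C)$ therefore varies by at most twice the oscillation of $\phi$. At some point $|v|=|\phi(1)-\phi(0)|$, so $v$ and $\phi''$ are bounded uniformly in $\rho$. Existence follows by continuation in the boundary data, starting from $\phi=0$.

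Now let $\tilde\rho-\rho=T'$ and $\zeta=\tilde\phi-\phi$. Then

$$
\zeta''=m_1\zeta'+m_0\zeta+\beta T',
$$

where $m_0\ge0$, and $m_0,m_1,\beta,\beta'$ are uniformly bounded. With $y=\zeta'-\beta T$, this is the system

$$
\zeta'=y+\beta T,\qquad y'=m_1y+m_0\zeta+(m_1\beta-\beta')T .
$$

Its solution with zero initial data is $O(\|T\|_1)$. The homogeneous solution with $\zeta(0)=0$ and $y(0)=1$ has $\zeta(1)\ge e^{-\|m_1\|_\infty}$, because $m_0\ge0$. Combining the two so that $\zeta(1)=0$, we get

$$
\|\tilde\phi-\phi\|_\infty+\|\tilde v-v-\beta T\|_\infty\le C\|T\|_1 .\tag{23}
$$

By (17), the quantity $\Theta=u'^2-\kappa^2u^2$ satisfies a linear homogeneous first-order equation. If it vanishes at a point, it vanishes identically and $u=u^*$. This is the exceptional case $u(1)=e^{\pm\kappa}u(0)$.

Otherwise $\sigma$ is smooth along $u$, and $\sigma_u-(\sigma_p)'=(u''-\kappa^2u)/\Theta$. So (18) is stationary in $u$. In both cases $S=V-\int f(\rho)$ satisfies

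$$
S[\tilde\rho]-S[\rho]=-\int_0^1ds\int_0^1\phi_s\,(\tilde\rho-\rho)\,dx,\tag{24}
$$

where $\phi_s$ corresponds to $\rho+s(\tilde\rho-\rho)$. Integrating by parts shows that $S$ is weakly continuous.

**2. An almost stationary measure.** Let $\nu(\eta)\propto e^{-LS[\rho_\eta]}$ be a probability measure. Since $f(0)=f(1)=0$, it is also proportional to $e^{-LV[\rho_\eta]}$. Let $\mathcal L$ be the generator. We claim that

$$
|(\nu\mathcal L)(\eta)|\le C\,\nu(\eta)\quad\text{for all }\eta.\tag{25}
$$

Put $\epsilon=1/L$, $x_i=(i+\frac12)\epsilon$ and $d_i=\eta_i-\eta_{i+1}$. The functions $\phi,v,\beta$ below correspond to $\rho_\eta$, and an index $i$ means evaluation at $x_i$.

*Exchanges.* An exchange on the bond $(i,i+1)$ has $T=-d_i\tau$, where $\tau(x)=(\epsilon-|x-x_i|)_+$. By (23) and (24),

$$
\log\frac{\nu(\tilde\eta)}{\nu(\eta)}=L\,d_i\int\tau\Big(v-\frac12d_i\beta\tau\Big)dx+O(\epsilon^3).
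$$

We have $\int\tau^2=\frac23\epsilon^3$. Since $\phi''$ jumps by $-\beta_id_i$ at $x_i$, we also have $\int\tau v=\epsilon^2v_i-\frac16\epsilon^3\beta_id_i+O(\epsilon^4)$. The logarithm therefore equals $\epsilon d_iv_i-\frac12\epsilon^2d_i^2\beta_i+O(\epsilon^3)$. The contribution of this move to $\nu\mathcal L/\nu$ is

$$
L\,d_iv_i+\tfrac12\kappa^2d_i^2\sinh^2\phi_i+O(\epsilon).
$$

*Pair moves.* Put $R_0(\phi)=\frac{\kappa^2}4(e^{2\phi}-1)$ and $R_1(\phi)=\frac{\kappa^2}4(e^{-2\phi}-1)$. These are the values of $R(\rho,\mu(\rho)-\phi)$ at $\rho=0$ and $\rho=1$. If $d_i=0$, the pair move contributes $R_{\eta_i}(\phi_i)+O(\epsilon)$. Since $R_0+R_1=\kappa^2\sinh^2\phi$, the total for the bond is in every case

$$
L\,d_iv_i+\tfrac12\big[R_{\eta_i}(\phi_i)+R_{\eta_{i+1}}(\phi_i)\big]+O(\epsilon).
$$

*Reservoirs.* For a flip at site $1$ we can choose $T$ with $\|T\|_1=O(\epsilon^2)$. The logarithm of the ratio is then $(1-2\eta_1)(\mu(\rho_0)+\epsilon v_0)+O(\epsilon^2)$. The factor containing $\mu(\rho_0)$ cancels the ratio of the two flip rates, and the contribution is $Ld_0v_0+O(1)$. The other end gives $Ld_{L-1}v_{L-1}+O(1)$.

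Finally, because $\rho_\eta=F$ at both ends, integration by parts gives

$$
\sum_{i=0}^{L-1}d_iv_i=\int_0^1\big[(\rho_\eta-F)\phi''-F(1-F)v^2\big]dx .
$$

Adding all contributions and comparing with (5), we find $\nu\mathcal L/\nu=L\int h\,dx+O(1)$. But $h=0$ pointwise by (16), which extends by continuity to $\rho\in\{0,1\}$. This proves (25).

Since $e^{t\mathcal L}$ preserves positivity, (25) implies

$$
e^{-Ct}\nu\le\nu e^{t\mathcal L}\le e^{Ct}\nu.\tag{26}
$$

**3. Comparison with the stationary measure.** Realize the pair moves by the map $(\eta_i,\eta_{i+1})\mapsto(1-\eta_{i+1},1-\eta_i)$, applied at rate $\kappa^2/4$. Trace the sites backward from time $t$. The resulting lines are stirred at rate $L^2+\kappa^2/4$ per bond, and each ends when it meets a reservoir resampling. Let $U$ be the number of lines that survive to time $0$.

The function $\theta(i)=1+\frac iL(1-\frac iL)$ lies in $[1,\frac54]$. The generator of a single killed line maps it to at most $-\theta$. For $j$ lines use the product of the $\theta$'s, set to zero when a line dies. As in Liggett's comparison inequality [17], exclusion only removes from the independent generator terms proportional to

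$$
\frac{\theta(i+1)}{\theta(i)}+\frac{\theta(i)}{\theta(i+1)}-2\ge0 .
$$

So $j$ given lines all survive with probability at most $(5/4)^je^{-jt}$. A union bound gives

$$
\mathrm{Prob}(U\ge j)\le e^{L-jt}.\tag{27}
$$

Let $\delta=\min\{\rho_0,\rho_1,1-\rho_0,1-\rho_1\}$. Given the lines and their flips, the values carried by dead lines are independent Bernoulli variables with means in $[\delta,1-\delta]$. For any initial law $\lambda$, therefore,

$$
\lambda e^{t\mathcal L}(\eta)=\mathbb E\big[\Pi\,\lambda(\mathcal C)\big].
$$

Here $\Pi\in[\delta^L,1]$ is the probability that the dead lines match $\eta$, and the event $\mathcal C$ prescribes the occupations of $U$ sites.

Both $\lambda=P_L$ and $\lambda=\nu$ satisfy $\lambda(\mathcal C)\ge\delta^U$. For $P_L$, letting $t\to\infty$ shows that it is a mixture of product measures with means in $[\delta,1-\delta]$. For $\nu$, Eq. (24) and the bound on $\phi$ show that one flip changes $\nu$ by a factor at most $(1-\delta)/\delta$.

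Thus $P_L(\eta)$ and $\nu e^{t\mathcal L}(\eta)$ both lie between $\mathbb E[\Pi\delta^U]$ and $\mathbb E\Pi$. Choose $j=\lceil C_1L/t\rceil$ with $C_1$ so large that (27) is at most $\delta^L/2$. Then $\mathbb E[\Pi\delta^U]\ge\frac12\delta^j\,\mathbb E\Pi$. Together with (26), this gives

$$
|\log P_L(\eta)-\log\nu(\eta)|\le C\,(1+L/t+t).
$$

The choice $t=\sqrt L$ proves (19).

**4. Large deviations.** Under the uniform measure, $\rho_\eta$ satisfies the large deviation principle with rate $\int f(\rho)+\log2$. Since $S$ is bounded and continuous, (19) and Varadhan's lemma [18] give the principle under $P_L$, with rate $V-\min V$.

It remains to show that $\min V=0$. Move $\rho$ along the segment toward its own $F$. By (24) and the convexity of $f$, the initial derivative of $V$ is at most $\int[f(F)-f(\rho)-\mu(F)(F-\rho)]\,dx$. This is negative unless $\rho=F$. A minimizer therefore has $\rho=F$, and (17) gives $\rho=\rho^*$, where $V=0$. ∎

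## Appendix II: Demonstration of Theorem 3

**1. Stationarity.** Let $\omega_z(\eta)=\prod_xz_x^{\eta_x}/g(\eta_x)!$, set to zero if an occupation is negative. Let $\Delta_L$ be $L^2$ times the lattice Laplacian. Let $\mathcal L_0$ be the generator in which every creation event produces one particle. The identity $g(\eta_x)\omega_z(\eta)=z_x\omega_z(\eta-\delta_x)$ gives

$$
(\omega_z\mathcal L_0)(\eta)=\sum_x(\Delta_Lz_x+\lambda_+-\lambda_-z_x)\big[\omega_z(\eta-\delta_x)-\omega_z(\eta)\big].
$$

The full generator adds the terms

$$
\sum_x\big[c(\eta_x-2)\,\omega_z(\eta-2\delta_x)-c(\eta_x-1)\,\omega_z(\eta-\delta_x)\big]=N\sum_x\partial_{z_x}\big[\omega_z(\eta-\delta_x)-\omega_z(\eta)\big].
$$

The equality holds by our choice of $c$. Under (20), the sum of the two expressions has zero expectation, by Gaussian integration by parts. So $\mathbb E\,\omega_z$ solves the stationary master equation.

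The mean of $z$ is at least $m=\min\{\lambda_+/\lambda_-,\min z_\partial\}>0$, by the maximum principle. Its covariance $N(\lambda_--\Delta_L)^{-1}$ has nonnegative entries. Wick's formula then shows that $\mathbb E\,\omega_z>0$.

The bound on $c$ gives $0\le\dot Z/Z\le\lambda_+/N$ for $z\ge0$, so these weights are summable. The chain is irreducible, and it is non-explosive because particles enter at a bounded rate. This proves (21).

**2. Removing the signs.** Given $|z|$, the signs of $z$ form a ferromagnetic Ising model in a nonnegative field (compare Ref. [19]). Its couplings and fields are nonnegative multiples of $|z_x||z_y|$ and $|z_x|$.

The Griffiths inequalities [20] state that spin products then have nonnegative means and covariances. This has two consequences:

* the conditional mean of $\prod_x(\mathrm{sgn}\,z_x)^{\eta_x}$ increases with $|z|$;
* the logarithm of the density of $|z|$ has nonnegative mixed second derivatives.

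By the second property and the FKG inequality [20], increasing functions of $|z|$ are positively correlated. Hence

$$
\mathbb E\,\omega_{|z|}(\eta)\ \ge\ \mathbb E\,\omega_z(\eta)\ \ge\ \big(1-2\,\mathrm{Prob}(\min_xz_x\le0)\big)\,\mathbb E\,\omega_{|z|}(\eta).
$$

The variance of $z_x$ is at most $NL^{-2}$ times the effective resistance from $x$ to the boundary, so it is at most $N/L$. The probability above is then at most $L^de^{-m^2L/2N}$. Up to a factor $1+o(1)$, uniform in $\eta$, the measure $P_L$ is therefore a mixture of equilibrium product measures with fugacities $|z_x|$. The mixing law is (20) reweighted by $\prod_xZ(|z_x|)$.

**3. Large deviations.** Regard $z$ as a step function in $L^2([0,1]^d)$. Its mean converges, and so do the sine modes and eigenvalues of $\Delta_L$. The fluctuation of $z$ beyond the first $j$ modes has mean square norm at most $N/L$. Its covariance has norm at most $\epsilon_jL^{-d}$, with $\epsilon_j\to0$.

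By Gaussian concentration, the truncations to $j$ modes are exponentially good approximations [18, Sec. 4.2]. So $z$ satisfies the large deviation principle in $L^2$ with speed $L^d$. The good rate function is $Q-\min Q$, where $Q(z)$ is the term proportional to $1/N$ in (22).

The functional $\int\log Z(|z|)$ is Lipschitz in $L^2$. Varadhan's lemma therefore gives the mixing law the good rate function $Q(z)-\int\log Z(|z|)$, up to a constant.

If $z_L\to z$ in $L^2$, the scaled cumulant generating functional of the product measure with fugacities $|z_L|$ converges to

$$
\psi\longmapsto\int\big[\log Z(|z|e^\psi)-\log Z(|z|)\big]dx .
$$

This is finite and differentiable for continuous $\psi$. The Gärtner-Ellis theorem [18, Sec. 4.5] gives these measures the rate function $\int[f(\rho)-\rho\log|z|+\log Z(|z|)]\,dx$. It is infinite on measures without a density, since $f$ grows faster than linearly.

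We now use the theorem on mixtures [21], which applies in Polish spaces. Suppose that the mixing laws satisfy a large deviation principle with a good rate function. Suppose also that the conditional laws satisfy one along every convergent sequence of parameters, with a rate that depends only on the limit. Then the mixture satisfies one, whose rate is the infimum over the parameter of the sum of the two rates.

In our sum the terms $\log Z$ cancel. Since $Q(|z|)\le Q(z)$, we may restrict the infimum to $z\ge0$. This gives (22). ∎
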